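\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{ex*}{Example}
\newtheorem*{question}{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\St}{\widetilde{S}}

\begin{document}

\title{Biliaison classes of smooth surfaces on hypersurfaces in $\PP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

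\begin{abstract}
Ellia, Franco and Gruson proved that the smooth threefolds lying on
hypersurfaces of a fixed degree $s$ in $\PP^5$ fall into a bounded
family of biliaison classes. They left the case of surfaces in $\PP^4$
open. We show that in $\PP^4$ the statement is false for every
$s\geq 4$. Our examples also show that the Ellingsrud--Peskine estimate
for the sectional genus has the right order of magnitude, both in the
degree of the surface and in $s$. The failure is caused by elliptic
curves: we prove the statement for all normal hypersurfaces whose
general hyperplane section is resolved without exceptional curves of
genus one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about smooth surfaces on singular hypersurfaces in complex
projective four-space. A surface on a smooth hypersurface
$V\subset\PP^4$ is a complete intersection, by the Lefschetz theorem. A
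singular hypersurface may carry infinitely many divisor classes modulo
the hyperplane class. Most of them contain no smooth surface, because
their members are forced to be singular at the singular points of $V$.
We ask how many classes remain.

\subsection{Biliaison and the genus defect}
The simplest case already shows how smoothness restricts the class.

\begin{ex}\label{ex:quadric}
Let $V\subset\PP^4$ be the cone over a smooth quadric surface
$Q\cong\PP^1\times\PP^1$. Let $S\subset V$ be a surface whose general
hyperplane section has bidegree $(a,b)$. The projectivized tangent cone
of $S$ at the vertex is a curve on $Q$ of bidegree $(a-k,b-k)$ for some
$k$. Hence $S$ has multiplicity at least $|a-b|$ at the vertex. So $Q$
contains smooth curves with $|a-b|$ arbitrarily large, while a smooth
surface on $V$ has $|a-b|\leq 1$.
\end{ex}

\begin{defn}
Let $V\subset\PP^4$ be an integral hypersurface of degree $s$. Let
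$S\subset V$ be a smooth surface of degree $d$ and sectional genus $g$,
with ideal sheaf $\cI_{S,V}\subset\cO_V$. We put
\[
\cF_{S,V}=\cI_{S,V}(\lfloor d/s\rfloor),\qquad
\mu(S)=d^2+s(s-4)d-s(2g-2),
\]
and call $\mu(S)$ the \emph{genus defect} of $S$ on $V$.
\end{defn}

The sheaf $\cF_{S,V}$ does not change when $S$ is moved in its linear
system or when hyperplane sections are added to it. It represents the
\emph{biliaison class} of $S$ on $V$. The genus defect vanishes for
complete intersections on $V$, and in Example~\ref{ex:quadric} it equals
$(a-b)^2$. We will see in Proposition~\ref{prop:bounded} that, for fixed
$s$, a set of sheaves $\cF_{S,V}$ is bounded exactly when $\mu$ is
bounded on it.

\subsection{Motivation}
Ellingsrud and Peskine \cite{EP} proved that smooth surfaces in $\PP^4$
which are not of general type have bounded degree. Their proof rests on
the estimate
\begin{equation}\label{eq:EP}
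0\leq \mu(S)\leq (s-1)^2d,
\end{equation}
which holds when $s$ is the least degree of a hypersurface containing
$S$. It confines the sectional genus to an interval whose length grows
linearly with $d$.

Ellia, Franco and Gruson found that the dependence on $d$ disappears one
dimension higher. For a smooth threefold on a hypersurface of degree $s$
in $\PP^5$, not contained in its singular locus, they showed that
$0\leq\mu\leq s(s-1)^3$ \cite[Lemma 1.2]{EFG}. They deduced that the
biliaison classes of smooth threefolds on hypersurfaces of degree $s$
form a bounded family \cite[Theorem 2.1]{EFG}. This gives a short route
to the theorem of Braun, Ottaviani, Schneider and Schreyer \cite{BOSS}
on threefolds not of general type. In \cite[Remark 2.2]{EFG} they
observe that the analogous statement is false in $\PP^3$, is superseded
by a stronger result in $\PP^n$ for $n\geq6$, and is unknown in $\PP^4$.

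\begin{question}[Ellia--Franco--Gruson]
Fix $s$. Do the sheaves $\cF_{S,V}$ form a bounded family, as $V$ runs
over the integral hypersurfaces of degree $s$ in $\PP^4$ and $S$ over
the smooth surfaces on $V$?
\end{question}

The answer is positive for $s\leq3$. Indeed, by the classifications of
Roth \cite{Roth} and Koelblen \cite{Koe}, a smooth surface on a quadric
or a cubic is a complete intersection or is linked on it to a surface of
bounded degree. Surfaces on quartics with isolated singularities are
studied in \cite{EF}, and surfaces on quartics with a two-dimensional
singular locus in \cite{EFol}. See \cite{NR} for further results on
quartics and quintics. The hypersurfaces that matter for us are singular
along a curve.

\subsection{The double point formula}
Let $N$ be the normal bundle of $S$ in $\PP^4$. Since $S$ is embedded,
the double point formula \cite[Theorem 9.3]{F} reads $c_2(N)=d^2$.
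Together with adjunction it gives
\[
\mu(S)=c_2(N^\vee(s)).
\]
The differential of an equation of $V$ is a section of the twisted
conormal bundle $N^\vee(s)$, and it vanishes exactly where $S$ meets the
singular scheme of $V$. If $V$ has isolated singularities, then $\mu(S)$
is therefore at most the length of that scheme. If $V$ is singular along
a curve $\Gamma$, the zero scheme may have an excess component supported
on $\Gamma$. The question is whether its contribution can be large.

\subsection{Elliptic fibrations}
Resolve $V$ and suppose that $\Gamma\subset S$. The strict transform of
$S$ meets an exceptional divisor $E\to\Gamma$ in a section. If the
fibres of $E$ are rational, all sections have the same numerical class
up to fibre components. If the fibres have genus at least two, the
sections have bounded degree. In genus one the Mordell--Weil group may
supply sections of unbounded height. We will construct hypersurfaces on
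which infinitely many such sections extend to smooth surfaces. For this
it is important that $V$ be smooth away from $\Gamma$. A node at which
the classes were locally nontrivial would bound them, as in
Example~\ref{ex:quadric}.

\subsection{Results}
Our main result answers the question in all remaining degrees. For
$s\geq5$ put
\begin{equation}\label{eq:pqr}
r=\lceil s/3\rceil,\qquad q=r-1,\qquad p=s-2r,\qquad
\kappa_s=\frac{6pqr}{s},
\end{equation}
and put $\kappa_4=2$. All these numbers are positive.

\begin{thmA}
For every $s\geq4$ there is a normal hypersurface $V\subset\PP^4$ of
degree $s$ containing smooth irreducible surfaces $S_n$ with
\[
\deg S_n\to\infty\qquad\text{and}\qquad
\frac{\mu(S_n)}{\deg S_n}\to\kappa_s .
\]
In particular, the sheaves $\cF_{S_n,V}$ do not form a bounded family.
\end{thmA}

Since $\kappa_s\sim 2s^2/9$, the factor $(s-1)^2$ in \eqref{eq:EP} is
optimal up to an absolute constant. The surfaces $S_n$ also belong to
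infinitely many even liaison classes in $\PP^4$, see
Corollary~\ref{coro:liaison}. The second result shows that, on normal
hypersurfaces, elliptic curves are the only source of such examples.

\begin{thmB}
Fix $s$. Let $V$ run over the normal hypersurfaces of degree $s$ in
$\PP^4$ whose general hyperplane section has a resolution with no
exceptional curve of geometric genus one. Let $S$ run over the smooth
surfaces on $V$. Then $\mu(S)$ takes finitely many values, and the
sheaves $\cF_{S,V}$ form a bounded family.
\end{thmB}

This applies, for instance, to all hypersurfaces with rational
singularities. On the hypersurfaces of Theorem B the sectional genus lies
in an interval whose length depends only on $s$, as it does in $\PP^5$.
Our proof does not give an explicit length.

The counterexample of least degree is easy to write down.

\begin{ex*}
Let $x,y,z,u,v$ be coordinates on $\PP^4$. The quartic
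\[
(ux+vy)^2=z^4+x^3z+y^4
\]
is singular exactly along the line $x=y=z=0$. For every $a\geq1$ it
contains a smooth surface of degree $d=4a+2$ and sectional genus
$a(2a+1)$. The genus defect of this surface is $2d+8$.
\end{ex*}

Theorem A is proved in Section~\ref{sec:unbounded} and Theorem B in
Section~\ref{sec:bounded}. Some special cases are worked out in
Section~\ref{sec:examples}.

\section{Unbounded families}\label{sec:unbounded}

\subsection{Notation and background}
We work over $\CC$ and follow \cite{F} for intersection theory.
Projective bundles parametrize lines. The letter $H$ denotes the
hyperplane class of $\PP^4$ and all its pullbacks. We use the
Kawamata--Viehweg theorem in the form $H^1(X,K_X+L)=0$, for $L$ nef and
big on a smooth projective variety $X$.

A set of sheaves on $\PP^4$ is \emph{bounded} if its members occur in
one family over a base of finite type. We need the following case of
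Maruyama's boundedness theorem \cite{Mar}, \cite[Theorem 4.4]{Lan}.
Consider the semistable sheaves on $\PP^4$ of a given pure dimension
which satisfy Serre's condition $S_2$. Those with prescribed three
leading coefficients of the Hilbert polynomial form a bounded set.

\subsection{The genus defect}
The following reduction is the one made in \cite[Section 2]{EFG} for
threefolds.

\begin{prop}\label{prop:bounded}
Consider a set of pairs $S\subset V$, where $S$ is a smooth surface and
$V$ is an integral hypersurface of fixed degree $s$. The sheaves
$\cF_{S,V}$ form a bounded family if and only if $\mu(S)$ takes finitely
many values.
\end{prop}

\begin{proof}
Let $C\subset T$ be a general hyperplane section of $S\subset V$. We have
$\chi(\cO_T(k))=\chi(\cO_T)+sk(k-s+4)/2$ and $\chi(\cO_C(k))=dk+1-g$.
Substituting $k=d/s+\tau$ gives
\begin{equation}\label{eq:chi}
\chi(\cI_{C,T}(k))=\chi(\cO_T)+\frac{s\tau(\tau-s+4)}{2}-\frac{\mu(S)}{2s}.
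\end{equation}
The left side is the first difference of the Hilbert polynomial of
$\cI_{S,V}$. A bounded family has finitely many Hilbert polynomials, so
$\mu$ takes finitely many values on it.

Conversely, by \eqref{eq:chi} the three leading coefficients of the
Hilbert polynomial of $\cF_{S,V}$ are determined by $s$, $\mu(S)$ and
the residue of $d$ modulo $s$. The sheaf $\cF_{S,V}$ is stable, being
torsion free of rank one on the integral scheme $V$. It is
Cohen--Macaulay, because $\cO_V$ and $\cO_S$ are Cohen--Macaulay of
dimensions three and two. So Maruyama's theorem applies.
\end{proof}

We will compute $\mu$ on a resolution $\pi:W\to V$ of a normal
hypersurface. Write $K_W=(s-5)H+K'$ with $K'$ exceptional, and define
\begin{equation}\label{eq:mu}
\mu(\xi)=(\xi H^2)^2-s\,\xi^2H-s\,K'\xi H
\qquad\text{for }\xi\in H^2(W,\QQ).
\end{equation}

\begin{lemma}\label{lemma:mu}
The number $\mu(\xi)$ depends only on $\xi$ modulo $\QQ H$. If
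$S\subset V$ is a smooth surface with strict transform $\St$, then
$\mu(S)=\mu([\St])$.
\end{lemma}

\begin{proof}
The first claim follows from $H^3=s$ and $K'H^2=0$. The map $\St\to S$
is an isomorphism over the complement of a finite set, which a general
hyperplane avoids. Hence $d=\St H^2$ and $2g-2=(K_W+H+\St)\St H$. This
gives the second claim.
\end{proof}

Our smooth surfaces all come from the next lemma.

\begin{lemma}\label{lemma:smooth}
Let $\pi:W\to V$ be a resolution which is an isomorphism outside a
smooth irreducible curve $\Gamma\subset V$. Assume that
$\cI_\Gamma\cdot\cO_W=\cO_W(-E)$ for a smooth irreducible surface $E$.
Let $D$ be a divisor class on $W$ such that
\begin{enumerate}
\item $D|_E$ is linearly equivalent to a section $\sigma$ of
$E\to\Gamma$ with $\sigma^2<0$,
\item some member of $|D|$ does not contain $E$, and
\item $|D|$ has no base points outside $E$.
\end{enumerate}
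Then $\pi$ maps a general member of $|D|$ isomorphically onto a smooth
irreducible surface.
\end{lemma}

\begin{proof}
Let $\St\in|D|$ be general. Since $\sigma^2<0$, the curve $\sigma$ is
the only member of its linear system. So $\St\cap E=\sigma$ as schemes.
A smooth curve is thus a Cartier divisor on $\St$, and $\St$ is smooth
along it. By Bertini's theorem $\St$ is smooth elsewhere.

The scheme-theoretic preimage of $\Gamma$ in $\St$ is $\sigma$, which
maps isomorphically to $\Gamma$. Hence every nonempty fibre of the
proper map $\St\to\PP^4$ is one reduced point, and this map is a closed
embedding. The image is connected, because any two surfaces in $\PP^4$
meet.
\end{proof}

\subsection{Quartics}
Let $f(x,y,z)$ define a smooth plane quartic. Assume that $f$ does not
vanish at $o=(0:0:1)$, and that its restriction to a line through $o$ is
never a square. Put
\[
V=\{(ux+vy)^2=f(x,y,z)\},\qquad \Gamma=\{x=y=z=0\}.
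\]
We resolve $V$ using the del Pezzo surface
$B=\{w^2=f(x,y,z)\}\subset\PP(1,1,1,2)$. Let $h=-K_B$ be the pullback of
the class of a line, so that $h^2=2$. The sections $x,y,w$ have no
common zero on $B$. Therefore
\[
\mathcal K=\ker\bigl(\cO_B(-h)\oplus\cO_B^{2}\to\cO_B(h)\bigr),\qquad
(\lambda,u,v)\mapsto ux+vy-\lambda w,
\]
is a vector bundle of rank two. Let $W=\PP(\mathcal K)$. The formula
$(\lambda x:\lambda y:\lambda z:u:v)$ defines a morphism $\pi:W\to V$.
It is an isomorphism over $V\setminus\Gamma$, with inverse given by
$w=ux+vy$ and $\lambda=1$. In particular $V$ is a normal hypersurface.

The ideal of $\Gamma$ pulls back to the ideal of $E=\{\lambda=0\}$, and
$E\sim H-h$. Moreover
\[
E=\{ux+vy=0\}\subset B\times\PP^1
\]
is the blow-up of $B$ at the two points over $o$. Let $e=e_++e_-$ be the
sum of the exceptional curves. The fibres of $E\to\Gamma$ are the double
covers of the lines through $o$. They are integral by assumption, and
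their class is
\[
\Phi=H|_E=h-e=-K_E .
\]
It follows that $E|_E=-e$. From $c(\mathcal K^\vee)=(1+h)/(1-h)$ we get,
for $M,M'\in\Pic B$,
\begin{equation}\label{eq:numbers4}
K_W=-2H+h,\qquad H^3=4,\qquad H^2M=2\,h\cdot M,\qquad HMM'=M\cdot M'.
\end{equation}

\begin{thm}\label{thm:quartic}
For every $a\geq1$ the quartic $V$ contains a smooth irreducible surface
of degree $d=4a+2$ and sectional genus $a(2a+1)$. Its genus defect is
$2d+8$.
\end{thm}

\begin{proof}
Write $B$ as the blow-up of a plane at seven points, with the usual
basis $l,l_1,\dots,l_7$ of $\Pic B$. The four classes
\[
\theta_1=l_1-l_2,\quad\theta_2=l_3-l_4,\quad\theta_3=l_5-l_6,\quad
\theta_4=2l-l_1-\dots-l_6
\]
have square $-2$. They are orthogonal to each other, to $h$ and to
$l_7$. By Lagrange's theorem $a=n_1^2+\dots+n_4^2$ for some integers
$n_i$. Put $M=l_7+\sum n_i\theta_i$. Then
\[
M\cdot h=1,\qquad M^2=-2a-1 .
\]
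We will apply Lemma~\ref{lemma:smooth} to $D=aH+M$.

The class $\sigma=D|_E=M+a\Phi$ satisfies $\sigma\cdot\Phi=1$ and
$\sigma^2=-1$. We recall the standard argument that it is the class of a
section; see \cite{Shi} for the theory of these sections. We have
$\chi(\cO_E(\sigma))=1$, and $h^2(\cO_E(\sigma))=0$ because
$(K_E-\sigma)\cdot\Phi<0$. So $\sigma$ is effective. As all fibres are
integral, $\sigma\sim\sigma_0+k\Phi$ for a section $\sigma_0$.
Adjunction gives $\sigma_0^2=-1$, and hence $k=0$. This proves
condition (1).

Next, $D-aE$ is the pullback of $L=M+ah\in\Pic B$. This is the class of
the image of $\sigma$ in $B$, an irreducible curve, and
$L^2=2a^2-1>0$. So $L$ is nef and big, and
$H^1(B,L)=H^1(B,L-h)=0$. Every point of $B$ lies on a smooth elliptic
curve in $|h|$. The restriction of $L$ to this curve has degree
$2a+1\geq3$, and all its sections lift to $B$. Thus $L$ is globally
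generated, which proves condition (3).

For $0\leq k\leq a$ we have $(D-kE)|_E=\sigma+ke$. The effective divisor
$\sigma+ke+\Phi$ has intersection number $2ak$ with $\sigma$, $a-k+1$
with $e_\pm$, and $2k+1$ with $\Phi$. It is therefore nef and big, and
$H^1(E,\sigma+ke)=0$. Now use the sequences
\[
0\to\cO_W(D-(k+1)E)\to\cO_W(D-kE)\to\cO_E(\sigma+ke)\to0 .
\]
Starting from $H^1(W,D-aE)=H^1(B,L)=0$, descending induction gives
$H^1(W,D-E)=0$. So the equation of $\sigma$ lifts to $W$, which proves
condition (2).

Finally, \eqref{eq:numbers4} gives $d=DH^2=4a+2$ and
\[
2g-2=\bigl((a-1)H+h+M\bigr)(aH+M)H=4a^2+2a-2 .
\]
Hence $g=a(2a+1)$ and $\mu=d^2-4(2g-2)=8a+12=2d+8$.
\end{proof}

\subsection{Hypersurfaces of degree at least five}\label{sec:high}
Let $s\geq5$ and let $p,q,r$ be as in \eqref{eq:pqr}. Then $s=p+2r$ and
$r-2\leq p\leq r$, so that
\[
s-2q-r\geq0,\qquad s-3q>0,\qquad s-3p\geq0 .
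\]
In this subsection $x,y,z$ are general forms on $\PP^4$ of degrees
$p,q,r$. Let $\alpha,\beta,\gamma$ be general forms of degrees $s-2q-r$,
$s-3q$, $s-3p$. Put
\[
V=\{xz^2+\alpha y^2z+\beta y^3+\gamma x^3=0\},\qquad
\Pi=\{x=y=0\},\qquad\Gamma=\{x=y=z=0\}.
\]
Here $\Pi$ is a smooth surface of degree $pq$, and $\Gamma$ is a smooth
irreducible curve of degree $\delta=pqr$. By Bertini's theorem $V$ is
smooth outside $\Pi$. Along $\Pi$ the differential of its equation is
$z^2dx$. So $V$ is smooth outside $\Gamma$, and hence normal.

Consider $P=\PP(\cO(p)\oplus\cO(q)\oplus\cO(r))$ over $\PP^4$, and let
$\zeta$ be the class of $\cO_P(1)$. The fibre coordinates $X,Y,Z$ are
sections of $\zeta+pH$, $\zeta+qH$, $\zeta+rH$. The equation
\begin{equation}\label{eq:cubic}
XZ^2+\alpha Y^2Z+\beta Y^3+\gamma X^3=0
\end{equation}
defines a family of plane cubics $\mathcal C\subset P$. It has the
section $O=\{X=Y=0\}$, along which the fibres are smooth.

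The blow-up of $\PP^4$ along $\Gamma$ is the closure in $P$ of the
rational section $(x:y:z)$. Let $W$ be its intersection with
$\mathcal C$, and let $\pi:W\to V$ be the projection. It is an
isomorphism outside $\Gamma$. The ideal of $\Gamma$ pulls back to the
ideal of the Cartier divisor $E=\mathcal C|_\Gamma$, and
$\zeta|_W=-E$. The surface $E$ is smooth along $O$, and it is smooth
elsewhere by Bertini's theorem. Hence $W$ is smooth. The divisor $O$
cuts out on $W$ the strict transform of $\Pi$. This is isomorphic to
$\Pi$, and we denote it by the same letter.

Adjunction gives $K_W=(s-5)H-E$ and $K_E=(s-5)H|_E$. Near $O$ the
coordinate $Z$ does not vanish and $Y$ is an equation for $O$ in
$\mathcal C$. Hence $E|_\Pi=rH$ and $\Pi|_\Pi=(q-r)H$. Also,
$\mathcal C$ has class $3\zeta+sH$, and
$(\zeta+pH)(\zeta+qH)(\zeta+rH)=0$. We obtain the following intersection
numbers on $W$:
\begin{equation}\label{eq:numbers}
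\begin{aligned}
\Pi^2E&=(q-r)\delta,&\quad \Pi E^2&=r\delta,&\quad
E^3&=\bigl(s-3(p+q+r)\bigr)\delta,\\
\Pi^2H&=(q-r)pq,& \Pi EH&=\delta,& E^2H&=-3\delta .
\end{aligned}
\end{equation}

\begin{lemma}\label{lemma:lift}
For every integer $n$ put
\[
a_n=(s-3q)n^2+(2r-3q)n,\qquad D_n=(3n+1)\Pi+nE+a_nH .
\]
Then some member of $|D_n|$ cuts out on $E$ a section $\sigma_n$ of
$E\to\Gamma$, and $\sigma_n^2<0$.
\end{lemma}

\begin{proof}
Let $U\subset\PP^4$ be the complement of $\{\beta=\alpha\gamma=0\}$.
Since the forms are general, $U$ contains $\Gamma$, and $V\setminus U$
has dimension at most one.

The fibres of $\mathcal C$ over $U$ are integral. To see this, regard
\eqref{eq:cubic} as a quadratic polynomial in $Z$. Its coefficients have
a common factor only if $\alpha=\beta=0$. Its discriminant
$\alpha^2Y^4-4\beta XY^3-4\gamma X^4$ is a square only if
$\beta=\alpha\gamma=0$, as one sees by comparing coefficients.

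The line bundle $\cO((3n+1)O-n\zeta)$ has degree one on these integral
cubics. On each of them it therefore has $h^0=1$ and $h^1=0$. By
cohomology and base change, its direct image on $U$ is a line bundle,
and so equals $\cO_U(-a)$ for some integer $a$. Thus
$\cO((3n+1)O-n\zeta+aH)$ has a section over $\mathcal C|_U$ which
vanishes identically on no fibre. Its zero scheme is a relative
effective Cartier divisor of degree one, that is, a section of
$\mathcal C|_U\to U$.

Restrict to $W$. We get a section of $\cO_W((3n+1)\Pi+nE+aH)$ defined
outside a subset of codimension at least two, and hence on all of $W$.
Its zero scheme on $E$ is a section $\sigma_n$ of $E\to\Gamma$.

It remains to find $a$. Since $K_E$ is pulled back from $\Gamma$, all
sections of $E$ have the same self-intersection by adjunction. So
$\sigma_n^2=\Pi^2E=(q-r)\delta<0$. Put $R=3\Pi+E$. By
\eqref{eq:numbers},
\[
RHE=0,\qquad \Pi RE=(3q-2r)\delta,\qquad R^2E=-2(s-3q)\delta .
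\]
The equation $(\Pi+nR+aH)^2E=\Pi^2E$ now gives $a=a_n$.
\end{proof}

\begin{thm}\label{thm:high}
For all large $n$, a general member of $|D_n|$ maps isomorphically onto
a smooth irreducible surface $S_n\subset V$, and
\[
\deg S_n=sa_n+(3n+1)pq,\qquad
\mu(S_n)=\frac{2pqr}{3}\Bigl((s-3q)(3n+1)^2+2s\Bigr).
\]
\end{thm}

\begin{proof}
Conditions (1) and (2) of Lemma~\ref{lemma:smooth} hold by
Lemma~\ref{lemma:lift}. Choose $c$ so that $A=cH-E$ is ample on $W$.
Choose $k>0$ so that $\Pi+kA$ and $R+kA$ are globally generated, where
$R=3\Pi+E$. Then
\[
D_n-(n+1)kE=(\Pi+kA)+n(R+kA)+\bigl(a_n-(n+1)kc\bigr)H .
\]
Since $a_n$ grows quadratically, the right side is globally generated
for large $n$. This proves condition (3).

The degree is $D_nH^2$. To find the genus defect put $m=3n+1$, and note
that $2mn-3n^2=(m^2-1)/3$. We evaluate \eqref{eq:mu} on $m\Pi+nE$, with
$K'=-E$. By Lemma~\ref{lemma:mu} and \eqref{eq:numbers},
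\[
\mu(S_n)=m^2p^2q^2-s\Bigl(m^2(q-r)pq+\frac{m^2-1}{3}\,\delta\Bigr)+s\delta .
\]
Using $p-s=-2r$, this simplifies to the stated value.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $s=4$ use Theorem~\ref{thm:quartic}. A suitable $f$ is given in
Example~\ref{ex:quartic}. For $s\geq5$, Theorem~\ref{thm:high} gives
$\deg S_n\sim s(s-3q)n^2$ and $\mu(S_n)\sim6pqr(s-3q)n^2$. In both cases
$\mu(S_n)\to\infty$, so the sheaves are unbounded by
Proposition~\ref{prop:bounded}.
\end{proof}

\begin{coro}\label{coro:liaison}
The deficiency modules of the surfaces in Theorem A have unbounded total
length. Hence these surfaces lie in infinitely many even liaison
classes.
\end{coro}

\begin{proof}
Let $k=\lfloor d/s\rfloor$, and let $C\subset T$ be a general hyperplane
section of $S\subset V$. The restriction sequence and \eqref{eq:chi}
give
\[
h^1(\cI_S(k))+h^2(\cI_S(k-1))\geq h^1(\cI_{C,\PP^3}(k))
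=h^1(\cI_{C,T}(k))\geq\frac{\mu(S)}{2s}-c_s,
\]
where $c_s$ depends only on $s$. The modules
$\bigoplus_kH^i(\cI_S(k))$, $i=1,2$, have finite length. Up to shift
they are invariants of the even liaison class \cite{Mig}.
\end{proof}

\section{The bounded case}\label{sec:bounded}

In this section we prove Theorem B. We first show that the class of
$\St$ modulo $H$ is determined by its restrictions to the exceptional
divisors. Then we bound these restrictions.

Let $V$ be a normal hypersurface of degree $s$. Its singular locus
$\Sigma$ has dimension at most one. Choose a resolution $\pi:W\to V$ by
blow-ups with centres over $\Sigma$, such that
$E=\pi^{-1}(\Sigma)_{\mathrm{red}}$ is a simple normal crossing divisor.
A component $E_i$ is \emph{vertical} if it maps to a point, and
\emph{horizontal} if it maps onto a curve $\Gamma\subset\Sigma$. In the
second case let $f_i:E_i\to\Gamma_i$ be the fibration given by the Stein
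factorization, and let $F_i$ be its general fibre.

Let $\Sigma_0\subset\Sigma$ be a finite set containing the images of the
vertical components and of the singular fibres of all $f_i$. After more
blow-ups over $\Sigma_0$, we may assume that $\mathfrak m_x\cdot\cO_W$
is invertible for each $x\in\Sigma_0$. Then every curve in a singular
fibre of some $f_i$ lies on a vertical component.

Fix a very ample divisor $\Theta=bH-A$, where $A$ is effective with
support $E$. The ideal $\mathfrak a=\pi_*\cO_W(-A)$ satisfies
$\mathfrak a\cdot\cO_W=\cO_W(-A)$, and it contains $\cI_\Sigma^c$ for
some $c$. Degrees of curves on $W$ are taken with respect to $\Theta$.

These choices can be made in families. Carry them out over the geometric
generic point of the parameter space, spread out, and use Noetherian
induction. We obtain finitely many families which contain all normal
hypersurfaces of degree $s$, and in which $W$ and the $E_i$ vary
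smoothly. The numbers $b$ and $c$, and the degrees and intersection
numbers of the $E_i$, of their double curves and of their fibre
components, then take finitely many values. Below, \emph{bounded} means
bounded in terms of $s$ alone. A class in $H^2(E_i,\QQ)$ is called
\emph{bounded} if it is a combination of a bounded number of curves of
bounded degree, with rational coefficients from a finite set depending
only on $s$.

Let $\Lambda\subset\bigoplus_iH^2(E_i,\QQ)$ be the image of
$H^2(\Sigma,\QQ)$. Its elements are obtained by choosing a rational
number $t_\Gamma$ for each curve $\Gamma\subset\Sigma$. One takes the
class $t_\Gamma H|_{E_i}$ on each horizontal component over $\Gamma$,
and zero on the vertical components.

\begin{lemma}\label{lemma:inject}
The restriction map
$H^2(W,\QQ)/\QQ H\to\bigl(\bigoplus_iH^2(E_i,\QQ)\bigr)/\Lambda$ is
injective.
\end{lemma}

\begin{proof}
All cohomology has rational coefficients. Since $\pi$ is an isomorphism
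outside $\Sigma$, there is an exact sequence of mixed Hodge structures
\[
H^2(V)\to H^2(W)\oplus H^2(\Sigma)\to H^2(E).
\]
Suppose that $\xi\in H^2(W)$ and $t\in H^2(\Sigma)$ agree on every
$E_i$. The kernel of $H^2(E)\to\bigoplus_iH^2(E_i)$ is the part of
weight less than two \cite[Proposition 8.2.5]{Del}. The middle term of
the sequence is pure of weight two, as $\Sigma$ is projective of
dimension at most one. By strictness $(\xi,t)$ maps to zero in $H^2(E)$,
so $\xi$ comes from $H^2(V)$. Finally $H^2(V)=\QQ H$ by the Lefschetz
theorem, which applies because $\PP^4\setminus V$ is smooth and affine.
\end{proof}

Now let $S\subset V$ be a smooth surface, and let $\xi_i$ be the
effective divisor $\St|_{E_i}$.

\begin{lemma}\label{lemma:vertical}
If $E_i$ is vertical, then $\xi_i$ has bounded degree.
\end{lemma}

\begin{proof}
Let $x=\pi(E_i)$. We may assume $x\in S$. Write
$\mathfrak m_x\cdot\cO_W=\cO_W(-G)$. Then $G\geq E_i$ and $H|_G$ is
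trivial, so
\[
\deg\xi_i\leq \St\,G\,\Theta=-\St\,G\,A .
\]
Write $\mathfrak a\cdot\cO_S=\cO_S(-D)\cdot\mathfrak b$, where $D$ is a
divisor and $\mathfrak b$ is an ideal of finite colength. We compute on
a resolution of $\St$. There $G$ is the total transform of the
exceptional curve of the blow-up of $S$ at $x$, and $A$ is the pullback
of $D$ plus the divisor of $\mathfrak b$. It follows that
\[
-\St\,G\,A=\ord_x\mathfrak b\leq\ord_x(\mathfrak a\cdot\cO_S)
\leq c\,\ord_x(\cI_\Sigma\cdot\cO_S).
\]
Take a general linear projection $\PP^4\dashrightarrow\PP^2$. Because
$S$ is smooth, its restriction to $S$ is \'etale at $x$. The image of
$\Sigma$ lies on a plane curve of bounded degree. The equation of this
curve pulls back to an element of $\cI_\Sigma$ whose order on $S$ at $x$
is at most that degree.
\end{proof}

\begin{lemma}\label{lemma:horizontal}
Suppose that $E_i$ is horizontal and that $F_i$ does not have genus one.
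Then $[\xi_i]=\eta_i+t_iH|_{E_i}$, with $\eta_i$ a bounded class and
$t_i\in\QQ$.
\end{lemma}

\begin{proof}
Let $\Gamma=\pi(E_i)$. If $\Gamma\not\subset S$, then $\xi_i$ is
supported on fibres of $f_i$. If $\Gamma\subset S$, then $\St\to S$ is
an isomorphism over the generic point of $\Gamma$. So exactly one curve
$\sigma\subset\St$ dominates $\Gamma$, and it does so birationally. At
the generic point of $\Gamma$ the ideal $\cI_\Sigma\cdot\cO_S$ has order
one. Hence $A|_{\St}$ has multiplicity at most $c$ along $\sigma$. In
all cases we can therefore write
\[
\xi_i=k\sigma+(\text{components of fibres}),\qquad 0\leq k\leq c,
\]
where $\sigma$ is a section of $f_i$ if $k>0$.

Let $\Lambda_i\subset H^2(E_i,\QQ)$ be the span of the fibre components.
We claim that a section $\sigma$ is congruent to a bounded class modulo
$\Lambda_i$. If $F_i$ is rational, a divisor class modulo $\Lambda_i$ is
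determined by its degree on $F_i$. So $\sigma$ is congruent to
$\Theta|_{E_i}/\deg F_i$.

If $F_i$ has genus at least two, then $\sigma$ itself has bounded
degree. This is the height bound in the Mordell conjecture over function
fields, and we recall a proof which is uniform in families. Put
$K=K_{E_i}$. Since $K\cdot F_i>0$, there is a sum $\Delta$ of $\nu$
distinct smooth fibres such that $K+\Delta$ is big. Write
$m(K+\Delta)\sim\Theta|_{E_i}+N$ with $N$ effective. By spreading out as
above, we may take $\nu$, $m$ and $\deg N$ bounded. The divisor
$\sigma+\Delta$ has simple normal crossings and $K+\sigma+\Delta$ is
big. The logarithmic Bogomolov--Miyaoka--Yau inequality \cite{Miy}
therefore gives
\[
(K+\Delta+\sigma)^2\leq
3\chi_{\mathrm{top}}\bigl(E_i\setminus(\sigma\cup\Delta)\bigr).
\]
The right side does not depend on $\sigma$. By adjunction the left side
is
\[
(K+\Delta)^2+(K+\Delta)\cdot\sigma+2g(\Gamma_i)-2+\nu .
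\]
So $(K+\Delta)\cdot\sigma$ is bounded above. Either $\sigma$ is a
component of $N$, or $\deg\sigma\leq m(K+\Delta)\cdot\sigma$. This
proves the claim.

Thus $[\xi_i]=\eta+\lambda$ with $\eta$ bounded and
$\lambda\in\Lambda_i$. Let $C$ be a component of a singular fibre of
$f_i$. It lies on a vertical component $E_j$, and
$\xi_i\cdot C=\St\cdot C=\xi_j\cdot C$. By Lemma~\ref{lemma:vertical}
this number is bounded. So there are finitely many possibilities for the
numbers $\lambda\cdot C$. By Zariski's lemma they determine $\lambda$
modulo $\QQ F_i$. Finally, $H|_{E_i}$ is a positive multiple of the
class of $F_i$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The preimage in $W$ of a general hyperplane is a resolution of the
hyperplane section of $V$. Its exceptional curves are general fibres of
the maps $f_i$. Exceptional curves of positive geometric genus are the
same on all resolutions of a normal surface. So the hypothesis says that
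no $F_i$ has genus one.

By Lemmas~\ref{lemma:vertical} and \ref{lemma:horizontal}, we have
$[\xi_i]=\eta_i+t_iH|_{E_i}$ for all $i$, with $\eta_i$ bounded. Suppose
that $E_i\cap E_j$ contains a curve $C$ which dominates a curve
$\Gamma\subset\Sigma$. Then $\xi_i\cdot C=\xi_j\cdot C$ and
$H\cdot C>0$. So there are finitely many possibilities for $t_i-t_j$.
The fibres of $\pi$ are connected, since $V$ is normal. Hence any two
horizontal components over $\Gamma$ are joined by a chain of such
curves. After changing the $\eta_i$ by bounded classes, we may thus
assume that $t_i$ depends only on $\Gamma$. In other words,
\[
([\xi_i])_i\equiv(\eta_i)_i\pmod\Lambda .
\]

The hypersurface $V$ and the curves which represent the classes $\eta_i$
are parametrized by a scheme of finite type. Fix one of its finitely
many connected components, and one of the finitely many choices of
coefficients. Over this component the groups $H^2(W,\QQ)$,
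$H^2(E_i,\QQ)$ and $\Lambda$ form local systems, and $(\eta_i)_i$ is a
flat section. The map of Lemma~\ref{lemma:inject} is an injective map of
local systems. So the classes $[\St]$ modulo $H$ which occur over this
component all belong to a single flat section. The function
\eqref{eq:mu} is constant along flat sections. By Lemma~\ref{lemma:mu},
$\mu(S)$ takes finitely many values, and Proposition~\ref{prop:bounded}
completes the proof.
\end{proof}

\begin{coro}
There is a constant $C_s$ such that every surface $S$ as in Theorem B
satisfies
\[
\Bigl|\,g-\frac{d^2}{2s}-\frac{(s-4)d}{2}\,\Bigr|\leq C_s
\]
and has Castelnuovo--Mumford regularity at most $d/s+C_s$.
\end{coro}

\begin{proof}
The first claim restates the bound on $\mu$. For the second, the sheaves
$\cF_{S,V}$ have bounded regularity, and there is an exact sequence
$0\to\cO_{\PP^4}(-s)\to\cI_S\to\cI_{S,V}\to0$.
\end{proof}

\section{Examples}\label{sec:examples}

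\begin{ex}\label{ex:quartic}
The plane quartic $f=z^4+x^3z+y^4$ is smooth and does not pass through
$(0:0:1)$. On the line $(x,y)=(x_0t,y_0t)$ it restricts to
$z^4+x_0^3t^3z+y_0^4t^4$. If this were $(z^2+c_1zt+c_2t^2)^2$, the
coefficients of $z^3t$ and $z^2t^2$ would give $c_1=c_2=0$, and then
$x_0=y_0=0$. So Theorem~\ref{thm:quartic} applies to the quartic of the
introduction.

By \eqref{eq:numbers4} and the double point formula, its surfaces have
\[
K_S^2=4a^3-8a^2-5a+8,\qquad \chi(\cO_S)=1+\frac{a(a-1)(2a-1)}{3}.
\]
The first values are as follows. The first row gives the invariants of
the Bordiga surface.
\[
\begin{array}{c|ccccc}
a&d&g&K_S^2&\chi(\cO_S)&\mu\\ \hline
1&6&3&-1&1&20\\
2&10&10&-2&3&28\\
3&14&21&29&11&36
\end{array}
\]
\end{ex}

\begin{ex}
For $s=5$ we have $p=q=1$ and $r=2$. The quintic of
Section~\ref{sec:high} contains a plane $\Pi$, and it has multiplicity
three along a conic $\Gamma\subset\Pi$. For large $n$ it contains smooth
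surfaces with
\[
d=10n^2+8n+1,\qquad \mu=24n^2+16n+16 .
\]
Two small values of $n$ give a check on these formulas. For $n=0$ the
class $D_n$ is that of the plane, and for $n=-1$ it is that of the cubic
surface $\{x=\alpha z+\beta y=0\}$. A smooth surface of degree $d$ in a
hyperplane has $c_2(N^\vee(5))=4d(5-d)$. This equals $16$ for $d=1$ and
$24$ for $d=3$, as predicted.
\end{ex}

\begin{ex}
An elliptic exceptional curve does not by itself force unboundedness.
Let $V$ be the cone over a smooth plane cubic $C$ with vertex a line
$\Gamma$. Blowing up $\Gamma$ gives a $\PP^2$-bundle $W\to C$, with
exceptional divisor $E=C\times\Gamma$. The strict transform of a surface
is numerically $aH+m\Pi$, where $\Pi$ is a fibre of $W\to C$. Here $m$
is its degree on the fibres of $E\to\Gamma$, which is $0$ or $1$ if the
surface is smooth. By \eqref{eq:mu} the genus defect is then $0$ or $4$.
In contrast with the elliptic surfaces of Section~\ref{sec:unbounded},
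this one has only constant sections.
\end{ex}

\end{document}
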